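\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, margin=2.9cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Euler--MacLaurin summation on simplices]{Euler--MacLaurin summation on simplices: a short proof of the expansion in multivariate Bernoulli polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Math Subject Classification 2020}: 11B68, 65B15}
\keywords{Euler--MacLaurin formula, Bernoulli polynomials, solid angles}

\begin{abstract}
We give a short proof of a theorem of Brandolini, Colzani, Gariboldi, Gigante and Monguzzi, which expands the periodization of a smooth function restricted to a dilated integer simplex in multivariate Bernoulli polynomials. The proof iterates the one dimensional Euler--MacLaurin formula at generic points and recovers the remaining points by averaging. It also lowers the base of the exponential in the remainder estimate from $2^{d-2}/\pi+\delta$ to $1/\pi+\delta$, and $1/\pi$ is optimal in every dimension $d\geqslant2$.
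\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the multidimensional Mordell theorem of Brandolini, Colzani, Gariboldi, Gigante and Monguzzi \cite{BCGGM}. We begin with the one dimensional formula, which is both the model for that theorem and our main tool. Throughout, $w\geqslant0$ is an integer and $\tau>0$ is a real number.

\begin{definition}
Set $B_0=1$. For $k\geqslant1$, let $B_k$ be the function of period $1$ and mean zero which satisfies $B_k'=B_{k-1}$ in $(0,1)$ and equals the average of its one-sided limits at the integers.
\end{definition}

Thus $B_1(s)=s-1/2$ in $(0,1)$, and $B_k$ is continuous for $k\neq1$.

\begin{theorem}[Euler--MacLaurin]\label{thm-1d}
Let $\ell\geqslant0$ and $f\in C^{w+1}(\mathbb R)$. If neither $y$ nor $y-\tau\ell$ is an integer, then
\begin{align*}
\frac1\tau\sum_{n\in\mathbb Z}(f\chi_{[0,\ell]})\Big(\frac{y+n}{\tau}\Big)
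={}&\int_0^\ell f(s)\,ds+\sum_{j=0}^{w}\frac{f^{(j)}(\ell)B_{j+1}(y-\tau\ell)-f^{(j)}(0)B_{j+1}(y)}{\tau^{j+1}}\\
&-\tau^{-w-1}\int_0^\ell f^{(w+1)}(s)B_{w+1}(y-\tau s)\,ds .
\end{align*}
\end{theorem}

When the last term tends to zero as $w\to+\infty$, one obtains Mordell's series in Bernoulli polynomials \cite{Mor}.

The formula in $\mathbb R^d$ involves the following objects, all taken from \cite{BCGGM}. We write $\mathbf 1=(1,\ldots,1)$, and a prime on a vector deletes its last coordinate. The standard simplex $S_d$ is the convex hull of $0,e_1,\ldots,e_d$.

\begin{definition}
The regularization of a locally integrable function $F$ is
\[
F^*(x)=\lim_{\varepsilon\to0+}\frac{1}{|\{|u|\leqslant1\}|}\int_{|u|\leqslant1}F(x-\varepsilon u)\,du,
\]
when this limit exists. The normalized solid angle of a convex polytope $\mathcal P$ is $\omega_{\mathcal P}=\chi_{\mathcal P}^*$.
\end{definition}

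\begin{definition}\label{def-B}
For a multi-index $J$, let $B_J(x)=B_{j_1}(x_1)\cdots B_{j_d}(x_d)\chi_{[0,1)^d}(x)$. If $L$ is a non-singular integer matrix, the periodized Bernoulli polynomial $\mathfrak B_{J,L}$ is the regularization of
\[
x\longmapsto|\det L|^{-1}\sum_{n\in\mathbb Z^d}B_J\big((L^{-1})^t(x+n)\big).
\]
\end{definition}

\begin{definition}\label{def-D}
To $V\in\{1,2\}^d$ we attach a matrix $D_V$ and a vector $\lambda_V$. If $d=1$, then $D_V=1$ and $\lambda_V=v_1-1$. If $d\geqslant2$ and $\eta=v_d-1$, then
\[
D_V=\begin{bmatrix}D_{V'}&0\\-\eta\,\mathbf 1^tD_{V'}&1\end{bmatrix},
\qquad
\lambda_V=\big(\lambda_{V'},\ \eta(1-\lambda_{V'}\cdot\mathbf 1)\big).
\]
\end{definition}

The columns of $D_V$ form the basis called $\mathcal B_V$ in \cite{BCGGM}. Note that $D_V$ is an integer matrix with determinant $1$.

\begin{definition}\label{def-mu}
For a function $g$ on $\mathbb R^h$ and $t\in\mathbb R^{h-1}$, let
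\begin{align*}
T_h^{1,0,0}g(t)&=\int_0^{1-t\cdot\mathbf 1}g(t,s)\,ds, & T_h^{2,0,0}g(t)&=0,\\
T_h^{1,1,j}g(t)&=-(\partial_h^jg)(t,0), & T_h^{2,1,j}g(t)&=(\partial_h^jg)(t,1-t\cdot\mathbf 1).
\end{align*}
For $h=1$ the variable $t$ is absent, $t\cdot\mathbf 1=0$, and these are numbers. Write $J\sqsubseteq I$ if $j_h=0$ whenever $i_h=0$. For $V\in\{1,2\}^d$, $I\in\{0,1\}^d$ and $J\sqsubseteq I$, let
\[
\langle\mu(V,I,J),g\rangle=T_1^{v_1,i_1,j_1}\cdots T_d^{v_d,i_d,j_d}g .
\]
\end{definition}

The operator $T_h^{v,i,j}$ maps $C^{w+1}$ into $C^{w-j+1}$, so this makes sense for $g\in C^{w+1}(\mathbb R^d)$ and $|J|\leqslant w$. We can now state the main theorem of \cite{BCGGM}.

\begin{theorem}[\cite{BCGGM}]\label{thm-main}
Let $M$ be a non-singular $d\times d$ integer matrix and $\mathcal P=MS_d$. Let $q\in C^{w+1}(\mathbb R^d)$ and $q_{\tau,M}(x)=q(\tau Mx)$. For $x\in\mathbb R^d$ write
\begin{equation}\label{eq-main}
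\begin{split}
&\sum_{n\in\mathbb Z^d}\omega_{\tau\mathcal P}(x+n)q(x+n)\\
&=|\det M|\sum_{V,I,J}\tau^{d-|I|-|J|}\langle\mu(V,I,J),q_{\tau,M}\rangle\,\mathfrak B_{J+I,(MD_V)^t}(x-\tau M\lambda_V)+\mathcal R_w(x),
\end{split}
\end{equation}
where $V\in\{1,2\}^d$, $I\in\{0,1\}^d$, $J\sqsubseteq I$ and $|J|\leqslant w$. Given $\delta,\tau_0>0$, there is $c=c(d,\delta,\tau_0)$ such that, for all $\tau>\tau_0$ and all $x\in\mathbb R^d$,
\begin{equation}\label{eq-old}
|\mathcal R_w(x)|\leqslant c\,|\det M|\,\tau^{d-w-1}(2^{d-2}\pi^{-1}+\delta)^{w+1}\sup_{w-d+2\leqslant|\alpha|\leqslant w+1}\ \sup_{S_d}|\partial^\alpha q_{\tau,M}| .
\end{equation}
\end{theorem}

The matrix $M$ need not be unimodular, and the Jacobian $|\det M|$ is written $\det(M)$ in \cite{BCGGM}.

It is convenient to differentiate along the edges of the simplex, because such derivatives pass to the faces without loss. An \emph{edge vector} of a simplex is a difference of two distinct vertices. For $S_d$ these are $\pm e_k$ and $e_k-e_l$. With $\partial_a=a\cdot\nabla$, and with $a_1,\ldots,a_m$ ranging over the edge vectors of $S_d$, put
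\[
[g]_m=\max_{a_1,\ldots,a_m}\ \sup_{S_d}|\partial_{a_1}\cdots\partial_{a_m}g|,
\qquad
\|g\|_{d,w}=\max_{\substack{m\geqslant0\\ w-d+2\leqslant m\leqslant w+1}}[g]_m .
\]
We shall obtain Theorem \ref{thm-main} in the following sharper form.

\begin{theorem}\label{thm-edge}
For all $\tau>0$ and $x\in\mathbb R^d$, with $K=(w+3)(1+2/\tau)$,
\begin{equation}\label{eq-new}
|\mathcal R_w(x)|\leqslant4K^{d-1}|\det M|\,\tau^d(2\pi\tau)^{-w-1}\|q_{\tau,M}\|_{d,w}.
\end{equation}
For $d\geqslant2$, estimate \eqref{eq-old} holds with $\pi^{-1}$ in place of $2^{d-2}\pi^{-1}$.
\end{theorem}

As a consequence, the threshold $2\pi$ of Mordell's theorem persists in all dimensions.

\begin{corollary}\label{cor-series}
Let $q\in C^\infty(\mathbb R^d)$ and $0<\sigma<2\pi$. Suppose that, for all $m$, the derivatives of order $m$ of $q$ along edge vectors of $\mathcal P$ are bounded on $\tau\mathcal P$ by $C\sigma^m$. Then $\mathcal R_w\to0$ uniformly as $w\to+\infty$.
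\end{corollary}

Neither $\pi^{-1}$ nor $2\pi$ can be improved; see Remark \ref{rem-sharp}. We also recover the quadrature formula of \cite{BCGGM}.

\begin{corollary}[\cite{BCGGM}]\label{cor-quad}
Let $\mathcal P$ be a finite union of $d$-simplices with integer vertices and disjoint interiors, let $\omega_{\mathcal P}=\chi_{\mathcal P}^*$, and let $f\in C^{w+1}(\mathbb R^d)$. There are numbers $\gamma_k$ such that, for integers $N\geqslant1$,
\[
N^{-d}\sum_{n\in\mathbb Z^d}\omega_{\mathcal P}(n/N)f(n/N)=\int_{\mathcal P}f(x)\,dx+\sum_{0<k\leqslant w/2}\gamma_kN^{-2k}+O(N^{-w-1}).
\]
\end{corollary}

Let us compare our argument with earlier ones. The only previous proof of Theorem \ref{thm-main} known to us is the original one, which extends the planar work \cite{BCRT} and rests on Poisson summation. The Fourier transform of $q\chi_{\tau\mathcal P}$ has different expansions in different directions, so the frequency space is cut into cones. The Fourier projections onto these cones are shown to be bounded on $L^\infty$, by inclusion--exclusion and Haar measures on subgroups of the torus. An expansion is proved in each cone by induction, the coefficients from different cones are identified, and the cones are finally regrouped into the spectra of the functions $\mathfrak B_{J,L}$.

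We use neither Poisson summation nor these cones. From \cite{BCGGM} we keep the scheme of the induction, which removes the last variable and lowers the order from $w$ to $w-j$, and the use of averages to produce solid angles. A relative of our formula \eqref{eq-cosetB} is derived from Fourier series in \cite[Appendix B]{BCGGM}. We do not reprove the expansion of the Fourier transform, which has its own interest.

Iterating the one dimensional formula is an old idea in numerical analysis, and we claim no credit for it. Euler--MacLaurin expansions for iterated trapezoidal rules on the simplex are due to Lyness and Puri \cite{LP}; see also Lyness \cite{Ly}, and de Doncker \cite{dD}, who allows a non-integer number of panels. Karshon, Sternberg and Weitsman \cite{KSW} iterate a one dimensional formula on orthants and treat non-unimodular cones by characters of a finite group. Our sum over cosets is the standard dual device. In these works the boundary weights come from one dimensional rules. Solid angles do not arise in this way, and this seems to prevent the iteration.

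What makes the present proof short is that the boundary weights can be ignored. The remainder $\mathcal R_w$ equals its own regularization, so it is enough to bound it for almost every $x$, and for almost every $x$ no point $x+n$ lies on the boundary of $\tau\mathcal P$. At such points the remainder satisfies a single recursion, formula \eqref{eq-rec}, and derivatives along edges give the required uniformity in $w$.

Section \ref{sec-1d} contains the one dimensional facts, and Section \ref{sec-standard} the induction on the standard simplex. In Section \ref{sec-general} we complete the proofs of Theorems \ref{thm-main} and \ref{thm-edge}. Section \ref{sec-cor}, which is not needed for these theorems, treats the corollaries and the optimality of the constants.

\section{Bernoulli polynomials and summation on an interval}\label{sec-1d}

Both results of this section are classical. We include their short proofs.

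\begin{lemma}\label{lem-B}
For every $k\geqslant0$ we have $|B_k|\leqslant4(2\pi)^{-k}$.
\end{lemma}

\begin{proof}
This is clear for $k=0,1$. For $k\geqslant2$, integration by parts shows that the Fourier coefficients of the continuous function $B_k$ are $-(2\pi in)^{-k}$ for $n\neq0$, and $0$ for $n=0$. Hence $|B_k|\leqslant2\zeta(2)(2\pi)^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1d}]
The function $s\mapsto B_1(y-\tau s)$ jumps by $+1$ at the points $(y+n)/\tau$, none of which is $0$ or $\ell$, and has derivative $-\tau$ elsewhere. Therefore
\[
\Big[f(s)B_1(y-\tau s)\Big]_0^\ell=\int_0^\ell f'(s)B_1(y-\tau s)\,ds-\tau\int_0^\ell f(s)\,ds+\sum_{n\in\mathbb Z}(f\chi_{[0,\ell]})\Big(\frac{y+n}\tau\Big).
\]
This is the case $w=0$. To pass from $w-1$ to $w$, integrate the remainder by parts, using that $-\tau^{-1}B_{w+1}(y-\tau s)$ is a continuous primitive of $B_w(y-\tau s)$.
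\end{proof}

\section{The periodization of a function supported on the standard simplex}\label{sec-standard}

We first see how the operators $T_d^{v,i,j}$ act on derivatives along edges.

\begin{lemma}\label{lem-T}
Let $d\geqslant2$, $g\in C^{w+1}(\mathbb R^d)$, $v\in\{1,2\}$ and $0\leqslant j\leqslant w$. Then
\[
\|T_d^{v,1,j}g\|_{d-1,w-j}\leqslant\|g\|_{d,w},
\qquad
\|T_d^{1,0,0}g\|_{d-1,w}\leqslant(w+2)\|g\|_{d,w}.
\]
\end{lemma}

\begin{proof}
The affine maps $\phi_1(t)=(t,0)$ and $\phi_2(t)=(t,1-t\cdot\mathbf 1)$ carry $S_{d-1}$ onto facets of $S_d$. Their linear parts thus send edge vectors to edge vectors, and $[g\circ\phi_v]_m\leqslant[g]_m$. Since $T_d^{v,1,j}g=\pm(\partial_d^jg)\circ\phi_v$ and $e_d$ is an edge vector, we get $[T_d^{v,1,j}g]_m\leqslant[g]_{m+j}$. This gives the first inequality.

Write $A=T_d^{1,0,0}$. Clearly $[Ag]_0\leqslant[g]_0$. If $a$ is an edge vector of $S_{d-1}$, then $|a\cdot\mathbf 1|\leqslant1$ and
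\[
\partial_aAg=A\,\partial_{(a,0)}g-(a\cdot\mathbf 1)\,g\circ\phi_2 .
\]
By induction on $m$, it follows that $[Ag]_m\leqslant[g]_m+m[g]_{m-1}$ for $1\leqslant m\leqslant w+1$. This gives the second inequality, in which only $m\geqslant w-d+3$ occurs on the left.
\end{proof}

For $y\in\mathbb R^d$ and $1\leqslant h\leqslant d$ set
\[
z_{h,1}(y)=y_h,\qquad z_{h,2}(y)=y_1+\cdots+y_h-\tau .
\]
Call $y$ \emph{generic} if none of these numbers is an integer. Almost every $y$ is generic, and if $y$ is generic then so is $y'$. With $V,I,J$ ranging as in \eqref{eq-main}, define
\begin{align*}
P_dg(y)&=\tau^{-d}\sum_{n\in\mathbb Z^d}(g\chi_{S_d})\Big(\frac{y+n}\tau\Big),\\
H_{d,w}g(y)&=\sum_{V,I,J}\tau^{-|I|-|J|}\langle\mu(V,I,J),g\rangle\prod_{h=1}^dB_{i_h+j_h}\big(z_{h,v_h}(y)\big),
\end{align*}
and $R_{d,w}g=P_dg-H_{d,w}g$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem-main}
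Let $\rho=(2\pi\tau)^{-1}$ and $K=(w+3)(1+2/\tau)$. If $g\in C^{w+1}(\mathbb R^d)$ and $y$ is generic, then
\[
|R_{d,w}g(y)|\leqslant4K^{d-1}\rho^{w+1}\|g\|_{d,w}.
\]
\end{lemma}

\begin{proof}
We use induction on $d$, for all $w$ at once. The case $d=1$ follows from Theorem \ref{thm-1d} with $\ell=1$ and Lemma \ref{lem-B}.

Let $d\geqslant2$. The points that contribute to $P_dg(y)$ lie on the vertical segments of $S_d$ above the set
\[
\Lambda=S_{d-1}\cap\tau^{-1}(y'+\mathbb Z^{d-1}).
\]
The segment above $t=(y'+n')/\tau$ has length $\ell=1-t\cdot\mathbf 1$, and
\[
y_d-\tau\ell=z_{d,2}(y)+n'\cdot\mathbf 1\equiv z_{d,2}(y)\pmod 1 .
\]
So Theorem \ref{thm-1d} applies to $g(t,\cdot)$ at the point $y_d$, and the Bernoulli factors at the two endpoints do not depend on $t$. Summing over $t\in\Lambda$ and multiplying by $\tau^{1-d}$, we obtain
\[
P_dg(y)=\sum_{v,i,j}\tau^{-i-j}B_{i+j}\big(z_{d,v}(y)\big)\,P_{d-1}(T_d^{v,i,j}g)(y')+E(y).
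\]
Here the sum is over the triples $(v,0,0)$ and $(v,1,j)$ with $v\in\{1,2\}$ and $0\leqslant j\leqslant w$, and
\[
E(y)=-\tau^{-w-1}\,\tau^{1-d}\sum_{t\in\Lambda}\int_0^{1-t\cdot\mathbf 1}\partial_d^{w+1}g(t,s)B_{w+1}(y_d-\tau s)\,ds .
\]
On the other hand, grouping the terms of $H_{d,w}g$ according to $(v_d,i_d,j_d)$ gives
\[
H_{d,w}g(y)=\sum_{v,i,j}\tau^{-i-j}B_{i+j}\big(z_{d,v}(y)\big)\,H_{d-1,w-j}(T_d^{v,i,j}g)(y'),
\]
by the definition of $\mu$. Subtracting,
\begin{equation}\label{eq-rec}
R_{d,w}g(y)=\sum_{v,i,j}\tau^{-i-j}B_{i+j}\big(z_{d,v}(y)\big)\,R_{d-1,w-j}(T_d^{v,i,j}g)(y')+E(y).
\end{equation}

Put $U=4K^{d-2}\rho^{w+1}\|g\|_{d,w}$. Since $\Lambda$ has at most $(\tau+1)^{d-1}$ points, Lemma \ref{lem-B} gives
\[
|E(y)|\leqslant4(1+1/\tau)^{d-1}\rho^{w+1}[g]_{w+1}\leqslant(1+1/\tau)U .
\]
For the other terms we use Lemma \ref{lem-T} and the induction hypothesis, noting that $K$ increases with $w$. The term $(2,0,0)$ vanishes, and the term $(1,0,0)$ is bounded by $(w+2)U$. Each of the $2(w+1)$ terms with $i=1$ is bounded by
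\[
4\rho^{j+1}\cdot4K^{d-2}\rho^{w-j+1}\|g\|_{d,w}=4\rho U\leqslant U/\tau .
\]
Altogether, $|R_{d,w}g(y)|\leqslant\big(w+3+(2w+3)/\tau\big)U\leqslant KU$.
\end{proof}

\section{Expansion on a general simplex}\label{sec-general}

The matrices $D_V$ and the vectors $\lambda_V$ only encode the functions $z_{h,v}$:
\begin{equation}\label{eq-z}
D_V^{-1}(y-\tau\lambda_V)=\big(z_{1,v_1}(y),\ldots,z_{d,v_d}(y)\big).
\end{equation}
This is clear for $d=1$. For $d\geqslant2$, by Definition \ref{def-D}, the equation $y=D_Vu+\tau\lambda_V$ says that $y'=D_{V'}u'+\tau\lambda_{V'}$ and $y_d=u_d+\eta(\tau-y'\cdot\mathbf 1)$. The last relation is $u_d=z_{d,v_d}(y)$, so \eqref{eq-z} follows by induction.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-edge}]
Let $g=q_{\tau,M}$, and let $\mathcal C$ be a set of representatives of $\mathbb Z^d/M\mathbb Z^d$. It has $|\det M|$ elements. For $r\in\mathcal C$ put $y^{(r)}=M^{-1}(x+r)$. Every point of $x+\mathbb Z^d$ is uniquely of the form $M(y^{(r)}+n)$ with $r\in\mathcal C$ and $n\in\mathbb Z^d$. Hence, for almost every $x$,
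\[
\sum_{n\in\mathbb Z^d}\omega_{\tau\mathcal P}(x+n)q(x+n)=\tau^d\sum_{r\in\mathcal C}P_dg(y^{(r)}).
\]
The same splitting in Definition \ref{def-B} gives, for every multi-index $J$ and almost every $x$,
\begin{equation}\label{eq-cosetB}
\begin{split}
|\det M|\,\mathfrak B_{J,(MD_V)^t}(x-\tau M\lambda_V)
&=\sum_{r\in\mathcal C}\sum_{n\in\mathbb Z^d}B_J\big(D_V^{-1}(y^{(r)}-\tau\lambda_V)+D_V^{-1}n\big)\\
&=\sum_{r\in\mathcal C}\prod_{h=1}^dB_{j_h}\big(z_{h,v_h}(y^{(r)})\big),
\end{split}
\end{equation}
where we used $D_V^{-1}\mathbb Z^d=\mathbb Z^d$ and \eqref{eq-z}. Substituting both identities in \eqref{eq-main}, we find
\begin{equation}\label{eq-cosetR}
\mathcal R_w(x)=\tau^d\sum_{r\in\mathcal C}R_{d,w}g(y^{(r)})\qquad\text{for almost every }x.
\end{equation}
By Lemma \ref{lem-main}, estimate \eqref{eq-new} holds almost everywhere.

If $f$ is continuous and $\mathcal Q$ is a convex polytope, then $f\omega_{\mathcal Q}=f\chi_{\mathcal Q}$ almost everywhere, so that $(f\omega_{\mathcal Q})^*=(f\chi_{\mathcal Q})^*=f\omega_{\mathcal Q}$. The left-hand side of \eqref{eq-main} is a locally finite sum of functions $f\omega_{\mathcal Q}$. So is every translate of $\mathfrak B_{J,L}$, with $f$ a polynomial and $\mathcal Q$ a parallelepiped. It follows that $\mathcal R_w=\mathcal R_w^*$ at every point. A bound valid almost everywhere passes to the averages over balls, and therefore \eqref{eq-new} holds for every $x$.

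It remains to deduce \eqref{eq-old}. For $d=1$ it follows at once from \eqref{eq-new}, with $c=4$. For $d\geqslant2$, expanding each derivative along an edge into at most two partial derivatives gives
\[
\|g\|_{d,w}\leqslant2^{w+1}\sup_{w-d+2\leqslant|\alpha|\leqslant w+1}\ \sup_{S_d}|\partial^\alpha g| .
\]
Thus \eqref{eq-old} holds with $\pi^{-1}$ in place of $2^{d-2}\pi^{-1}$, and a fortiori as stated, with
\[
c=4(1+2/\tau_0)^{d-1}\sup_{w\geqslant0}\frac{(w+3)^{d-1}}{(1+\pi\delta)^{w+1}}<+\infty.\qedhere
\]
\end{proof}

\section{Proofs of Corollaries \ref{cor-series} and \ref{cor-quad}}\label{sec-cor}

\begin{proof}[Proof of Corollary \ref{cor-series}]
The matrix $M$ sends the edge vectors of $S_d$ to those of $\mathcal P$, so $[q_{\tau,M}]_m\leqslant C(\sigma\tau)^m$. By \eqref{eq-new}, $\sup|\mathcal R_w|=O\big(w^{d-1}(\sigma/2\pi)^w\big)$ as $w\to+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-quad}]
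Solid angles are additive, so after an integer translation we may assume that $\mathcal P=MS_d$. Use \eqref{eq-main} with $q=f(\cdot/N)$, $\tau=N$ and $x=0$, and divide by $N^d$. The function $q_{N,M}=f(M\cdot)$ does not depend on $N$, and $NM\lambda_V\in\mathbb Z^d$. Hence the weighted Riemann sum equals
\[
|\det M|\sum_{V,I,J}N^{-|I+J|}\langle\mu(V,I,J),f(M\cdot)\rangle\,\mathfrak B_{J+I,(MD_V)^t}(0)+O(N^{-w-1}).
\]
By \eqref{eq-cosetB}, $\mathfrak B_{0,(MD_V)^t}=1$, so the terms with $I=0$ add up to $\int_{\mathcal P}f$. Moreover $B_J(\mathbf 1-u)=(-1)^{|J|}B_J(u)$ almost everywhere and $L^t\mathbf 1\in\mathbb Z^d$, whence $\mathfrak B_{J,L}(-x)=(-1)^{|J|}\mathfrak B_{J,L}(x)$. The terms with $|I+J|$ odd therefore vanish.
\end{proof}

It is observed in \cite{BCGGM} that $\cos(2\pi t)$ shows the sharpness of Mordell's theorem. The recursion \eqref{eq-rec} lifts this example to higher dimensions.

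\begin{remark}\label{rem-sharp}
Let $d\geqslant2$, $\mathcal P=S_d$, $M=\mathrm{Id}$, $\tau=1$ and $q(x)=\cos\big(\pi(x_1-x_2+1)\big)$. Then $|\partial^\alpha q|\leqslant\pi^{|\alpha|}$ and $[q]_m\leqslant(2\pi)^m$, but $\sup|\mathcal R_w|\geqslant2^{1-d}$ for every $w$. Hence the number $\pi^{-1}$ in Theorem \ref{thm-edge} cannot be lowered, and Corollary \ref{cor-series} fails for $\sigma=2\pi$.
\end{remark}

\begin{proof}
Fix a generic $y'$ and regard the right-hand side of \eqref{eq-rec} as a function of $y_d$. The term $E$ is continuous, and so are all the Bernoulli factors except $B_1(y_d)$ and $B_1(y_d+z_{d-1,2}(y'))$. These two have unit jumps at different points, because $z_{d-1,2}(y')\notin\mathbb Z$. A jump of a function is at most twice its supremum norm. Thus, with suprema taken over generic points,
\[
\sup|R_{d,w}g|\geqslant\tfrac12\sup|R_{d-1,w}(T_d^{v,1,0}g)|,\qquad v=1,2 .
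\]
Starting from $q$, apply this with $v=1$ until the dimension is $2$, and then with $v=2$. We arrive at $f(t)=\pm\cos(2\pi t)$, for which $H_{1,w}f=0$ and $P_1f=f$ at generic points. So $\sup|R_{d,w}q|\geqslant2^{1-d}$. Since $R_{d,w}q$ is continuous on the open set of generic points, the claim follows from \eqref{eq-cosetR}.
\end{proof}

\end{document}
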